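\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\al}{{\mathfrak A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Oi}{O(\beta^{-\infty})}
\newcommand{\pf}{\noindent{\it Proof}\quad}
\newcommand{\qd}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
{\Large\bf Large Deviations in Gapped Ground States\\ of Quantum Spin Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the full large deviation principle for every unique gapped ground state of a translation-invariant finite range spin chain, and for every finite range observable. The rate function is the zero temperature limit of the rate functions of the KMS-states. No matrix product structure, frustration-freeness or weak coupling is assumed. The proof rests on an expansion of all low energy vectors into local excitations of the ground state.
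\end{abstract}
\hrule

\section{Introduction}

At positive temperature, large deviations on a quantum spin chain are well understood. Following the high temperature results of \cite{nr} and the upper bounds of \cite{lr,hmo}, Ogata \cite{og} proved the full large deviation principle for all finite range observables in the KMS-state of any finite range interaction. A second proof, by subadditivity, was given in \cite{or}. These works use Araki's estimates on the imaginary time evolution \cite{ar}, and the resulting comparison of the KMS-state with local Gibbs states. Both tools can fail in higher dimension \cite{bo,pe,we}. On the chain, their constants diverge as the temperature goes to zero.

Much less is known about ground states. The second theorem of \cite{og} treats $C^*$-finitely correlated states \cite{fnw}, which include the matrix product ground states. One-site observables in weakly coupled systems were studied in \cite{dmns}. It is shown there that the transverse magnetization of the paramagnetic Ising chain obeys a large deviation principle, although the law of the spins is not Gibbsian. For general gapped ground states, the concentration inequalities of \cite{an,kaav} bound the probability of a macroscopic deviation on $n$ sites by $e^{-c\sqrt n}$. To our knowledge, the existence of a rate function has remained open. The difficulty is one of precision. A gap permits local approximations with an error $e^{-cn}$ for some small $c$, while the events to be studied may be exponentially less likely than that error. In this paper we prove the full principle for all unique gapped ground states.

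Let $\al$ be the $C^*$-algebra of the chain $\bZ$ with one site algebra $M_d({\mathbb C})$. We write $\al_X$ for the subalgebra of $X\subset\bZ$ and $\gamma_x$ for the translations. An interaction $\Phi$ assigns a self-adjoint $\Phi(X)\in\al_X$ to each finite set $X$. All interactions in this paper are translation-invariant and of finite range, and we put
\[
H_\Phi(D):=\sum_{X\subset D}\Phi(X).
\]
The distribution of $\frac1nH_\Phi([1,n])$ in a state $\omega$ is the probability measure
\[
\mu_n(B):=\omega\Big(1_B\big(\tfrac1nH_\Phi([1,n])\big)\Big).
\]
The sequence $\{\mu_n\}$ satisfies the large deviation principle with rate function $I$ if
\[
\limsup_{n\to\infty}\frac1n\log\mu_n(B)\le-\inf_BI,\qquad
\liminf_{n\to\infty}\frac1n\log\mu_n(B')\ge-\inf_{B'}I
\]
for all closed $B$ and all open $B'$. The rate function is good if its level sets are compact.

Let $\Psi$ be an interaction, $\tau$ its dynamics, and $\omega_\beta$ its unique KMS-state at inverse temperature $\beta>0$. By \cite[Theorem 1.1]{og}, the distributions in $\omega_\beta$ satisfy the large deviation principle. The rate function $I_\beta$ is the Legendre transform of
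\[
f_\beta(\alpha):=\lim_{n\to\infty}\frac1n\log\omega_\beta\big(e^{\alpha H_\Phi([1,n])}\big).
\]
The same holds, with the same $I_\beta$, for the Gibbs states of $H_\Psi([1,n])$ (see \cite[Section 3]{og}).

\paragraph{Gapped ground states}
A state $\omega$ is a ground state of $\Psi$ if $\omega(Q^*[H_\Psi(D),Q])\ge0$ for every local $Q$ and all sufficiently large intervals $D$. In its GNS representation $(\cH,\Omega)$, the dynamics is implemented by an operator $H\ge0$ with $H\Omega=0$. We say that $\Psi$ has a {\it unique gapped ground state} if it has exactly one ground state, and
\[
\spec H\subset\{0\}\cup[g,\infty)\quad\text{for some }g>0 .
\]
Examples are the weak perturbations of a non-interacting gapped system \cite{ya} and the $XY$ chain in a strong field \cite{am}. Such states are in general not finitely correlated.

\begin{thm}\label{main}
Suppose that $\Psi$ has a unique gapped ground state $\omega$. Let $\Phi$ be any interaction, and $\mu_n$ the distribution of $\frac1nH_\Phi([1,n])$ in $\omega$. Then $\{\mu_n\}$ satisfies the large deviation principle with the good convex rate function
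\[
I(x)=\lim_{\beta\to\infty}I_\beta(x).
\]
Moreover, the limit
\[
f(\alpha)=\lim_{n\to\infty}\frac1n\log\omega\big(e^{\alpha H_\Phi([1,n])}\big)
\]
exists for all $\alpha\in\bR$ and equals $\lim_{\beta\to\infty}f_\beta(\alpha)$. The function $I$ vanishes only at the mean value $\bar x=\sum_{X\ni0}\omega(\Phi(X))/|X|$.
\end{thm}

\begin{rem}\rm
The formula for $I$ needs uniqueness. For the magnetization of the classical Ising chain, $I_\beta\to0$ on $[-1,1]$, while the all-up state has no fluctuations. We leave open the gapless case, and also the differentiability of $f$ away from $0$.
\end{rem}

\paragraph{Low energy vectors}
We derive Theorem \ref{main} from a statement about the low lying spectral subspaces of $H$. For $S\subset[1,n]$, let $c(S)$ be the number of maximal intervals of $S$. Given $\theta,\kappa\ge0$, put
\[
w(S):=\theta|S|+\kappa\,c(S).
\]

\begin{thm}\label{low}
Suppose that $\Psi$ has a unique gapped ground state. Then there is $\theta>0$ with the following property. For every $\kappa\ge0$ there are constants $C,\beta_0$ such that
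\begin{equation}\label{lowineq}
\|e^{-\beta H}\xi\|\le 2e^{Cn/\beta}\,\sup_{S,O}\,e^{-w(S)}|\langle O\Omega,\xi\rangle|
\end{equation}
whenever $\beta_0\le\beta\le n$ and $\xi\in\cH$. The supremum is over all $S\subset[1,n]$ and all contractions $O\in B(\cH)$ commuting with $\al_{[1,n]\setminus S}$.
\end{thm}

By duality, $e^{-\beta H}$ maps the unit ball into $2e^{Cn/\beta}$ times the closed convex hull of the vectors $e^{-w(S)}O\Omega$. Thus a vector of small energy density is a superposition of excitations which occupy few intervals of small total length, up to an error $e^{-\eta n}$ with a small $\eta$. An energy filter turns this error into another low energy vector. The thermal upper bound can then be applied to the error itself, and this overcomes the problem of precision.

For an isolated one-particle band, the local creation of excitations was studied in \cite{hae}. Theorem \ref{low} makes no assumption on the spectrum above the gap, and it allows an extensive number of excitations. Its proof uses the energy filters of Hastings \cite{ha04}, and the area law and split property \cite{ha07,ma}. It also uses two copies of the chain, a standard device for correlation estimates (see e.g.\ \cite{kk}).

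The paper is organized as follows. Section \ref{lowering} introduces the operators that remove energy from the chain. Theorem \ref{low} is proved in Section \ref{vectors}, and Theorem \ref{main} in Section \ref{ldp}. Section \ref{eqe} gives the equivalence of ensembles as a corollary. The locality estimates are collected in Appendix \ref{loc}.

\section{Energy lowering operators}\label{lowering}

From now on $\omega$ is the unique gapped ground state of $\Psi$. By uniqueness it is pure and translation-invariant, and $\ker H={\mathbb C}\Omega$. We regard $\al$ as an irreducible subalgebra of $B(\cH)$, and denote by $P$ the projection onto ${\mathbb C}\Omega$. We put
\[
\Lambda:=[1,n],\qquad H_n:=H_\Psi(\Lambda),\qquad K_n:=H_\Phi(\Lambda).
\]
Adding a constant to the one-site term of $\Psi$, we may assume that $\omega$ has mean energy zero. Then every other translation-invariant state has positive mean energy \cite[Theorem 6.2.58]{br}. Our Fourier transform is $\hat k(E)=\int k(t)e^{itE}dt$. Constants never depend on $n$, and they depend on $\beta$ only where this is indicated. The symbol $\Oi$ means $O(\beta^{-p})$ for every $p$.

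We need to attach auxiliary systems to the chain. Let $\cK,\cK'$ be arbitrary separable Hilbert spaces. We identify operators with their ampliations. A bounded operator $O:\cH\otimes\cK\to\cH\otimes\cK'$ is {\it supported in} $S\subset\Lambda$ if
\[
OQ=QO\quad\text{for all }Q\in\al_{\Lambda\setminus S}.
\]
Nothing is required outside $\Lambda$. For example, an element of $\al_X$ is supported in $X\cap\Lambda$, and every bounded operator is supported in $\Lambda$. Define
\[
\|O\|_{\theta,\kappa}:=\inf\Big\{\sum_{S\subset\Lambda}e^{w(S)}\|O_S\|\ :\ O=\sum_SO_S,\ O_S\text{ supported in }S\Big\}.
\]
This norm is submultiplicative, because $w(S\cup S')\le w(S)+w(S')$. We write $\tau_t(O)=e^{itH}Oe^{-itH}$ also for these operators.

\begin{defn}
For $\xi\in\cH\otimes\cK$, let
\[
N_\beta(\xi):=\sup\big\{\|e^{-\beta H}O\xi\|\ :\ \|O\|_{\theta,\kappa}\le1\big\},
\]
where the auxiliary space $\cK'$ is also varied. A vector $\psi$ is $\beta$-tame if $\psi=e^{-\beta H}\xi$ with $N_\beta(\xi)\le1$. In particular $\|\psi\|\le1$.
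\end{defn}

\begin{defn}
Let $\nu>0$. A bounded operator $T:\cH\to\cH\otimes\cK'$ is $\nu$-lowering if there is a self-adjoint $R\ge\nu$ on $\cK'$ such that the function
\[
T(t):=e^{it(H+R)}Te^{-itH}
\]
has Fourier support in $[-\nu/4,\nu/4]$.
\end{defn}

The basic examples are the elements
\begin{equation}\label{L}
L=\int k(t)\tau_t(Q)\,dt,\qquad Q\text{ local},\quad \hat k\in C_c^\infty\big((-\tfrac54\nu,-\tfrac34\nu)\big),
\end{equation}
for which $\cK'={\mathbb C}$ and $R=\nu$. They satisfy $L\Omega=0$. The next lemma says that lowering operators of moderate size also nearly annihilate tame vectors.

\begin{lem}\label{kill}
For each $\nu>0$ there is $\theta(\nu)>0$ such that the following holds for $\theta\le\theta(\nu)$ and any fixed $\kappa$. Let $\psi$ be $\beta$-tame and let $T$ be $\nu$-lowering. Let $T_0:\cH\to\cH\otimes\cK'$ be supported in a set $S$ with $c(S)\le2$ and $|S|\le\sqrt\beta$. Then
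\[
\|T\psi\|\le C\|T-T_0\|+\Oi\|T_0\|,
\]
with constants depending only on $\Psi$, $\nu$ and $\kappa$.
\end{lem}
\pf
Let $v$ be the constant in Lemma \ref{spread}(i), and put $\theta(\nu):=\min\{1/12,\ \nu/(24v)\}$. Then $b:=6v\theta\le\nu/4$.

Choose $k$ such that $\hat k$ is smooth, supported in $[-\nu/2,\nu/2]$, and equal to $1$ near $[-\nu/4,\nu/4]$. Then $T=\int k(t)T(t)dt$, the function $k$ is entire, and $|k(t+i\beta)|\le Ce^{\nu\beta/2}$. With $t_0:=\beta^{3/4}$ and $\sigma:=4\beta/\nu$, define the cutoff
\[
\chi(z):=\frac1{\sqrt{2\pi\sigma}}\int_{-t_0}^{t_0}e^{-(z-u)^2/2\sigma}du .
\]
For $|t|\le t_0/2$ we have $0\le1-\chi(t)\le2e^{-t_0^2/8\sigma}$. Since $k$ is a Schwartz function, $\|k(1-\chi)\|_1=\Oi$. Therefore
\[
\|T\psi\|\le\|k\|_1\|T-T_0\|+\Oi\|T_0\|+\Big\|\int k(t)\chi(t)T_0(t)\psi\,dt\Big\|,
\]
where $T_0(t):=e^{it(H+R)}T_0e^{-itH}$.

Write $\psi=e^{-\beta H}\xi$ with $N_\beta(\xi)\le1$. The function
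\[
z\mapsto e^{iz(H+R)}T_0e^{-(iz+\beta)H}\xi
\]
is bounded and continuous for $0\le\operatorname{Im}z\le\beta$, and analytic inside. So we may move the last integral to the line $z=t+i\beta$. There the function equals $e^{(it-\beta)R}e^{-\beta H}\tau_t(T_0)\xi$. By tameness and Lemma \ref{spread}(i), its norm is at most
\[
e^{-\nu\beta}\|\tau_t(T_0)\|_{\theta,\kappa}\le Ce^{-\nu\beta+\theta\sqrt\beta+b|t|}\|T_0\| .
\]
Furthermore $|\chi(t+i\beta)|\le e^{\beta^2/2\sigma}\chi(t)=e^{\nu\beta/8}\chi(t)$, and
\[
\int\chi(t)e^{b|t|}dt\le4t_0e^{bt_0+b^2\sigma/2}\le4t_0e^{bt_0+\nu\beta/8}.
\]
Hence the integral has norm at most $e^{-\nu\beta/4+O(\beta^{3/4})}\|T_0\|$.
\qd

Next we construct an operator that exchanges half of the chain with a second copy, and almost conserves the energy. On $\cH\otimes\cH$, let
\[
H^{(2)}:=H\otimes1+1\otimes H,\qquad\Omega^{(2)}:=\Omega\otimes\Omega .
\]
We view $\al\otimes\al$ as a chain with one site algebra $M_{d^2}({\mathbb C})$. An element of $\al$ or $\al\otimes\al$ is {\it localized at} $x$ if its distance from the subalgebra of $[x-j,x+j]$ is $O(j^{-\infty})$. The elements (\ref{L}) are localized at $0$, by (\ref{LR}).

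We use the following theorem of Hastings \cite{ha07}, in the infinite volume form proved by Matsui \cite{ma}. For a pure gapped ground state of a finite range chain, the entropies of the restrictions to $\al_{[1,n]}$ are bounded in $n$, and $\al_{[1,\infty)}''$ is a type I factor.

Consequently $\cH=\cH_{\le x}\otimes\cH_{>x}$ for each $x$, with the two half-chain algebras acting on the two factors. Let $F_x$ be the unitary on $\cH\otimes\cH$ which exchanges the two copies of $\cH_{>x}$. Let $F$ be the unitary which exchanges the two copies of $\cH$. These unitaries commute. For $a<b$, the product $F_aF_b$ exchanges the two copies on $(a,b]$, and $F_aF_bF$ exchanges them on $\bZ\setminus(a,b]$.

\begin{lem}\label{flip}
There are self-adjoint operators $Y_x$, $x\in\bZ$, on $\cH\otimes\cH$ such that
\begin{description}
\item[(i)] $Y_x=G_xF_x$, where $G_x\in\al\otimes\al$ is the translate by $x$ of an element localized at $0$;
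\item[(ii)] $Y_x\Omega^{(2)}=\Omega^{(2)}$, and $Y_x$ commutes with $F$;
\item[(iii)] $t\mapsto e^{itH^{(2)}}Y_xe^{-itH^{(2)}}$ has Fourier support in $[-g/8,g/8]$.
\end{description}
\end{lem}
\pf
Let $\rho$ be the reduced density matrix of $\Omega$ on $\cH_{>x}$. The number
\[
s:=\langle\Omega^{(2)},F_x\Omega^{(2)}\rangle=\Tr\rho^2
\]
is strictly positive and independent of $x$. Take a real $k$ with $\hat k\in C_c^\infty((-g/8,g/8))$ and $\hat k(0)=1$, and put
\[
Y_x:=s^{-1}\int k(t)e^{itH^{(2)}}F_xe^{-itH^{(2)}}dt .
\]
This operator is self-adjoint, commutes with $F$, and satisfies (iii). By the gap, $\hat k(H^{(2)})=P\otimes P$. Hence $Y_x\Omega^{(2)}=s^{-1}(P\otimes P)F_x\Omega^{(2)}=\Omega^{(2)}$.

Conjugation by $F_x$ fixes the term $\Psi(X)\otimes1+1\otimes\Psi(X)$, unless $X$ meets both $(-\infty,x]$ and $(x,\infty)$. So $F_xH^{(2)}F_x$ generates a local perturbation of the doubled dynamics. By irreducibility, $F_xH^{(2)}F_x=H^{(2)}-V_x$ for a local self-adjoint $V_x$. Thus
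\[
Y_x=G_xF_x,\qquad G_x=s^{-1}\int k(t)e^{itH^{(2)}}e^{-it(H^{(2)}-V_x)}dt .
\]
The construction is covariant under translations, and $G_x$ is localized at $x$ by (\ref{cocycle}).
\qd

Put $Z_x:=Y_x^2=G_xG_x^*$. This element of $\al\otimes\al$ is localized at $x$, and $Z_x\Omega^{(2)}=\Omega^{(2)}$. Let $J:\cH\to\cH\otimes\cH$ be the isometry $J\zeta=\zeta\otimes\Omega$. The following lemma is the essential use of uniqueness.

\begin{lem}\label{ideal}
Let $\delta:=(3+3\|Z_0\|)^{-1}$. There are a constant $C$ and elements $L_1,\dots,L_q$ of the form (\ref{L}) such that
\[
\|(1-Z_x)J\zeta\|\le\delta\|\zeta\|+C\sum_{j=1}^q\|\gamma_x(L_j)\zeta\|
\]
for all $x\in\bZ$ and $\zeta\in\cH\otimes\cK$.
\end{lem}
\pf
A state $\omega'$ is a ground state if and only if $\omega'(L^*L)=0$ for all $L=\int k(t)\tau_t(Q)dt$ with $Q\in\al$ and $\hat k\in C_c^\infty((-\infty,0))$ \cite[Proposition 5.3.19]{br}. By density and a partition of unity, it is enough to test the elements (\ref{L}) with $\nu>0$ arbitrary.

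Let $\cal J$ be the closed left ideal of $\al\otimes\al$ generated by all $L\otimes1$ and $1\otimes L$, with $L$ as in (\ref{L}). Suppose that the left kernel of a state contains $\cal J$. Then both of its marginals are ground states, so both equal $\omega$. As $\omega$ is pure, the state is $\omega\otimes\omega$. Now a closed left ideal is the intersection of the left kernels containing it \cite[Theorem 2.9.5]{di}. Hence $\cal J$ is the left kernel of $\omega\otimes\omega$, and $1-Z_0\in\cal J$.

It follows that
\[
1-Z_0=B+\sum_jM_j(L_j\otimes1)+\sum_jM'_j(1\otimes L'_j),
\]
with finite sums, $M_j,M_j'\in\al\otimes\al$ and $\|B\|\le\delta$. Translate this identity by $x$ and apply it to $J\zeta$. The last sum vanishes, because $\gamma_x(L_j')\Omega=0$.
\qd

Let $L_j$ be $\nu_j$-lowering. We now fix
\[
\theta:=\min\{\theta(g),\theta(\nu_1),\dots,\theta(\nu_q)\}.
\]
This number depends only on $\Psi$, and in particular not on $\kappa$.

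\section{Low energy vectors}\label{vectors}

In this section $\kappa$ is fixed, and $\beta_0\le\beta\le n$ with $\beta_0$ sufficiently large. Let $r$ be the range of $\Psi$. We first show that tame vectors are locally indistinguishable from $\Omega$. Put
\[
\Delta_\psi(Q):=\langle\psi,Q\psi\rangle-\|\psi\|^2\langle\Omega,Q\Omega\rangle .
\]

\begin{lem}\label{indist}
Let $\psi$ be $\beta$-tame, and let $Q\in B(\cH)$ be a self-adjoint contraction. Assume either that
\begin{description}
\item[(a)] $Q\in\al_{[x,x+r]}$ for some $x\in\bZ$, or that
\item[(b)] $Q$ commutes with $\al_\Lambda$.
\end{description}
Then $|\Delta_\psi(Q)|\le C\beta^{-4}$.
\end{lem}
\pf
Let $\ell:=\lceil\beta^{1/4}\rceil$ and $m:=\lceil4\log_2\beta\rceil$. We write $\approx$ for equality up to an error of norm $\Oi$. A product of $m$ uniformly bounded operators has norm $\beta^{O(1)}$, so multiplication by such a product preserves $\approx$.

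For $i=1,\dots,m$, define in the two cases
\begin{align*}
\text{(a)}\quad&a_i=x-i\ell,&&b_i=x+i\ell,&&W_i=(a_i,b_i],&&U_i=Y_{a_i}Y_{b_i};\\
\text{(b)}\quad&a_i=i\ell,&&b_i=n-i\ell,&&W_i=\bZ\setminus(a_i,b_i],&&U_i=Y_{a_i}Y_{b_i}F.
\end{align*}
In both cases $b_i-a_i\ge\ell$, and the windows $W_i$ increase with $i$. Let $\partial_i$ be the $\ell/4$-neighborhood of $\{a_i,b_i\}$. For $i'>i$, the set $\partial_{i'}$ is disjoint from $W_i\cup\partial_i$. The set $S_i:=(W_i\cup\partial_i)\cap\Lambda$ satisfies $c(S_i)\le2$ and $|S_i|\le\sqrt\beta$.

Let $F_{W_i}$ be the exchange of the two copies on $W_i$. Conjugation by an exchange preserves supports in the doubled chain. So Lemma \ref{flip}(i) gives
\begin{equation}\label{U}
U_i\approx G_i'F_{W_i},\qquad G'_i\in\al_{\partial_i}\otimes\al_{\partial_i}.
\end{equation}
Since $F_{W_i}(Q\otimes1)=(1\otimes Q)F_{W_i}$, and $1\otimes Q$ commutes with $G_i'$, we obtain
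\begin{equation}\label{swapQ}
U_i(Q\otimes1)\approx(1\otimes Q)U_i .
\end{equation}
Also $U_i^*U_i=Y_{b_i}Z_{a_i}Y_{b_i}\approx Z_{a_i}Z_{b_i}$. Hence
\[
E_i:=J^*U_i^*U_iJ\approx J^*Z_{a_i}Z_{b_i}J
\]
is $\approx$ an element of $\al_{\partial_i}$. Define $\Pi_m:=1$ and $\Pi_{i-1}:=(1-E_i)\Pi_i$, so that
\begin{equation}\label{unity}
1=\Pi_0+\sum_{i=1}^mE_i\Pi_i .
\end{equation}
Note that $\Pi_i$ is $\approx$ an element of the algebra of $\partial_{i+1}\cup\dots\cup\partial_m$.

We first estimate $\Pi_0\psi$. Write $1-Z_aZ_b=(1-Z_a)+Z_a(1-Z_b)$. Lemma \ref{ideal} then yields, for large $\beta$ and every $\zeta$,
\[
\|(1-E_i)\zeta\|\le\tfrac12\|\zeta\|+C\sum_{y\in\{a_i,b_i\}}\sum_j\|\gamma_y(L_j)\zeta\| .
\]
Take $\zeta=\Pi_i\psi$. Each $\gamma_y(L_j)$ in this sum is $\approx$ an element of $\al_{\partial_i}$. Therefore
\[
\gamma_y(L_j)\Pi_i\psi\approx\Pi_i\gamma_y(L_j)\psi\approx0
\]
by Lemma \ref{kill}. This gives $\|\Pi_{i-1}\psi\|\le\frac12\|\Pi_i\psi\|+\Oi$, and so
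\begin{equation}\label{Pi0}
\|\Pi_0\psi\|\le2^{-m}+\Oi\le C\beta^{-4}.
\end{equation}

For the other terms of (\ref{unity}), consider
\[
T_i:=\big(1\otimes(1-P)\big)U_iJ:\ \cH\to\cH\otimes\Omega^\perp .
\]
This is the part of the exchange which leaves the second copy excited. Let $R\ge g$ be the restriction of $H$ to $\Omega^\perp$. Then
\[
e^{it(H+R)}T_ie^{-itH}=\big(1\otimes(1-P)\big)e^{itH^{(2)}}U_ie^{-itH^{(2)}}J .
\]
By Lemma \ref{flip}(iii), $T_i$ is $g$-lowering. By (\ref{U}), it is $\approx$ an operator commuting with all observables of the first copy outside $W_i\cup\partial_i$. Such an operator is supported in $S_i$, so Lemma \ref{kill} gives
\begin{equation}\label{Ti}
T_i\psi\approx0,\qquad T_i\Pi_i\psi\approx(\Pi_i\otimes1)T_i\psi\approx0 .
\end{equation}
Put $Q_0:=Q-\langle\Omega,Q\Omega\rangle$. By (\ref{swapQ}),
\[
\langle\psi,Q_0E_i\Pi_i\psi\rangle
=\langle U_iJQ_0\psi,\,U_iJ\Pi_i\psi\rangle
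\approx\langle(1\otimes Q_0)U_iJ\psi,\,U_iJ\Pi_i\psi\rangle .
\]
By (\ref{Ti}), we may insert $1\otimes P$ in front of both factors $U_iJ$. Since $PQ_0P=0$, the expression is $\approx0$. Finally $\Delta_\psi(Q)=\langle\psi,Q_0\psi\rangle$, so (\ref{unity}) and (\ref{Pi0}) prove the lemma.
\qd

\begin{lem}\label{energy}
Every $\beta$-tame vector satisfies $\langle\psi,H\psi\rangle\le C_0n\beta^{-2}$.
\end{lem}
\pf
Write $\psi=e^{-\beta H}\xi$ with $N_\beta(\xi)\le1$. The rank one contraction sending $\xi$ to $\|\xi\|\Omega$ is supported in $\Lambda$. Hence $\|\xi\|\le e^{\theta n+\kappa}$. Splitting the spectrum of $H$ at $n$, we get
\[
\|H\psi\|\le n+ne^{-\beta n}\|\xi\|\le2n .
\]

Use the decomposition $H=H_n+V_\Lambda+H'_\Lambda$ of (\ref{dec}). The operator $H_n+V_\Lambda$ is a sum of $O(n)$ local terms. By case (a) of Lemma \ref{indist},
\[
|\Delta_\psi(H_n+V_\Lambda)|\le Cn\beta^{-4}.
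\]
We also have $\|H'_\Lambda\psi\|,\|H'_\Lambda\Omega\|\le Cn$. Let $H''$ be the spectral part of $H'_\Lambda$ in $[-n\beta^2,n\beta^2]$. It commutes with $\al_\Lambda$, so case (b) gives $|\Delta_\psi(H'')|\le Cn\beta^{-2}$. For the remainder,
\[
|\Delta_\psi(H'_\Lambda-H'')|\le\frac{\|H'_\Lambda\psi\|^2+\|H'_\Lambda\Omega\|^2}{n\beta^2}\le Cn\beta^{-2}.
\]
The lemma follows, since $\langle\psi,H\psi\rangle=\Delta_\psi(H)$.
\qd

\noindent{\it Proof of Theorem \ref{low}}\\
Fix $\xi\ne0$ in $\cH$. The function $N(\beta):=N_\beta(\xi)$ is positive, bounded and non-increasing. Let $\|O\|_{\theta,\kappa}\le1$. By submultiplicativity, $e^{-\beta H}O\xi/N(\beta)$ is $\beta$-tame. So Lemma \ref{energy} gives
\begin{equation}\label{deriv}
-\frac12\frac d{d\beta}\|e^{-\beta H}O\xi\|^2=\|H^{1/2}e^{-\beta H}O\xi\|^2\le C_0n\beta^{-2}N(\beta)^2
\end{equation}
for $\beta_0\le\beta\le n$. Integrating and taking the supremum over $O$, we find
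\[
N(\beta)^2\le N(n)^2+2C_0n\int_\beta^nt^{-2}N(t)^2dt .
\]
By Gr\"onwall's inequality, $N(\beta)\le e^{C_0n/\beta}N(n)$.

At $\beta=n$, the inequality (\ref{deriv}) and $1-P\le H/g$ imply
\[
\|e^{-nH}O\xi\|^2\le\|PO\xi\|^2+\frac{C_0}{gn}N(n)^2 .
\]
If $\beta_0\ge2C_0/g$, it follows that $N(n)\le2\sup_O\|PO\xi\|$.

It remains to remove the auxiliary space. Let $O$ be a contraction supported in $S$. Then $\|PO\xi\|$ is the supremum of $|\langle O_e^*\Omega,\xi\rangle|$ over the unit vectors $e\in\cK'$, where $O_e:=(1\otimes\langle e|)O$. Each $O_e^*$ is a contraction on $\cH$ commuting with $\al_{\Lambda\setminus S}$. By the definition of $\|\cdot\|_{\theta,\kappa}$, the quantity $\sup_O\|PO\xi\|$ is therefore bounded by the supremum in (\ref{lowineq}). Since $\|e^{-\beta H}\xi\|\le N(\beta)$, the theorem is proved.
\qd

\section{Large deviation principle for gapped ground states}\label{ldp}

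All the measures below are carried by one compact interval. By \cite[Corollary 1.2.5]{de}, the large deviation principle with a good rate function $I$ follows from
\begin{equation}\label{laplace}
\lim_{n\to\infty}\frac1n\log\int e^{n\varphi}d\mu_n=\max_x\big(\varphi(x)-I(x)\big)
\end{equation}
for all bounded Lipschitz functions $\varphi$. Fix such a function, and put
\[
A:=\exp\Big(\frac n2\varphi(K_n/n)\Big),\qquad M:=\frac12\sup|\varphi| .
\]
Then $\int e^{n\varphi}d\mu_n=\|A\Omega\|^2$ and $\|A^{\pm1}\|\le e^{Mn}$. We begin with the consequences of the positive temperature theorem.

\begin{lem}\label{thermal}
The pointwise limit $I=\lim_{\beta\to\infty}I_\beta$ exists and is a good convex rate function. Let $a:=\frac12\max(\varphi-I)$. There are numbers $a_\beta$, decreasing to $a$ as $\beta\to\infty$, such that for every $\beta>0$
\begin{equation}\label{sandwich}
a\le\liminf_{n\to\infty}\frac1n\log\|Ae^{-\beta H}\|\le\limsup_{n\to\infty}\frac1n\log\|Ae^{-\beta H}\|\le a_\beta .
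\end{equation}
\end{lem}
\pf
Let $p(\beta):=\lim_n\frac1n\log\Tr e^{-\beta H_n}$, where the trace is over the sites of $\Lambda$. By Lemma \ref{compare}, $p(\beta)\ge0$. We claim that $p(\beta)\to0$. The mean energy of $\omega_\beta$ is non-negative, so by the variational principle $p(\beta)$ is at most the mean entropy of $\omega_\beta$. By subadditivity, this is at most $1/j$ times the entropy of $\omega_\beta$ on $[1,j]$, for any $j$. Limit points of $\omega_\beta$ as $\beta\to\infty$ are ground states, so $\omega_\beta\to\omega$. The area law now gives $\limsup_\beta p(\beta)\le C/j$, which proves the claim.

Put $\tilde I_\beta:=I_\beta-p(\beta)$. By the theorem of \cite{og} and Varadhan's lemma,
\begin{equation}\label{var}
\lim_{n\to\infty}\frac1n\log\Tr\big(e^{-\beta H_n}A^2\big)=\max(\varphi-\tilde I_\beta).
\end{equation}
Since $H_n\ge-C$, the left side is non-increasing in $\beta$. This holds for every $\varphi$, and $\tilde I_\beta$ is lower semicontinuous. Hence $\tilde I_\beta$ is non-decreasing in $\beta$. Its limit $I$ is convex, lower semicontinuous, and infinite outside a compact interval. It equals $\lim_\beta I_\beta$, and so is non-negative. By compactness,
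\[
a_\beta:=\tfrac12\max(\varphi-\tilde I_{2\beta})\ \downarrow\ a .
\]

Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm on $\al_\Lambda$. Then (\ref{var}) reads $\frac1n\log\|Ae^{-\beta H_n}\|_2\to a_\beta$, and
\[
\frac{\|Ae^{-2\beta H_n}\|_2}{\|e^{-\beta H_n}\|_2}\le\|Ae^{-\beta H_n}\|\le\|Ae^{-\beta H_n}\|_2 .
\]
Together with Lemma \ref{compare}, this gives (\ref{sandwich}) with the lower bound $a-p(2\beta)/2$. As $\|Ae^{-\beta H}\|$ is non-increasing in $\beta$ and $p(\beta)\to0$, the lower bound improves to $a$.
\qd

Since $\|A\Omega\|\le\|Ae^{-\beta H}\|$ for every $\beta$, the upper bound in (\ref{laplace}) is already proved. The lower bound is where Theorem \ref{low} enters.

\begin{lem}\label{lower}
We have $\liminf_{n\to\infty}\frac1n\log\|A\Omega\|\ge a$.
\end{lem}
\pf
Let $\eta>0$. Choose $\beta_1$ with $a_{\beta_1}\le a+\eta/4$. Put $\lambda:=\beta_1^2/\eta$ and
\[
B:=Ae^{-\lambda H^2/n}.
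\]
We need three estimates on $B$.

First, $-\lambda E^2/n\le-\beta_1E+n\eta/4$ for all $E$. So (\ref{sandwich}) gives
\begin{equation}\label{B1}
\limsup_{n\to\infty}\frac1n\log\|B\|\le a+\frac\eta2 .
\end{equation}

Second, given $\beta>0$, let $\beta_2:=\beta+\lambda+M+|a|+1$. For $0\le E\le n$ we have $e^{-\beta_2E}\le e^{-\lambda E^2/n-\beta E}$. Splitting the spectrum of $H$ at $n$, we obtain
\[
\|Ae^{-\beta_2H}\|\le\|Be^{-\beta H}\|+e^{(M-\beta_2)n}.
\]
Since $M-\beta_2<a$, it follows from (\ref{sandwich}) that
\begin{equation}\label{B2}
\liminf_{n\to\infty}\frac1n\log\|Be^{-\beta H}\|\ge a\qquad\text{for every }\beta>0 .
\end{equation}

Third, let $O\in B(\cH)$ be a contraction supported in $S$. Let $k_n$ be the centered Gaussian density of variance $2\lambda/n$. As $H\Omega=0$,
\[
BO\Omega=\int k_n(t)A\tau_t(O)\Omega\,dt .
\]
Take $t_1>0$ with $t_1^2\ge8\lambda M$. The region $|t|>t_1$ has mass at most $2e^{-2Mn}$, so it contributes at most $2e^{-Mn}\le2\|A\Omega\|$. For $|t|\le t_1$, write $A\tau_t(O)\Omega=A\tau_t(O)A^{-1}\cdot A\Omega$, and use Lemmas \ref{conj} and \ref{spread}(ii). The result is
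\begin{equation}\label{B3}
\|BO\Omega\|\le C_1e^{\mu|S|+C_2c(S)}\|A\Omega\| .
\end{equation}
Here $C_1$ and $C_2$ depend on $\eta$, but $\mu$ depends only on $\Phi$ and $\varphi$.

Now choose $\kappa:=C_2\theta/\mu$, so that the exponent in (\ref{B3}) is $\mu w(S)/\theta$. Apply Theorem \ref{low} to the vectors $\xi=B^*u$ with $\|u\|=1$, at a fixed $\beta\ge\beta_0$ with $C/\beta\le\eta/4$. For $n\ge\beta$ we get
\[
\|Be^{-\beta H}\|\le2e^{\eta n/4}\sup_{S,O}e^{-w(S)}\|BO\Omega\| .
\]
If $w(S)>\eta n$, we use $\|BO\Omega\|\le\|B\|$. Otherwise we use (\ref{B3}). Thus
\[
\|Be^{-\beta H}\|\le2e^{\eta n/4}\max\Big\{e^{-\eta n}\|B\|,\ C_1e^{\mu\eta n/\theta}\|A\Omega\|\Big\}.
\]
By (\ref{B1}), the first alternative bounds the left side by $e^{n(a-\eta/4)+o(n)}$. For large $n$ this is excluded by (\ref{B2}). Hence
\[
\liminf_{n\to\infty}\frac1n\log\|A\Omega\|\ge a-\frac\eta4-\frac{\mu\eta}\theta .
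\]
Neither $\mu$ nor $\theta$ depends on $\eta$, so we can let $\eta\to0$.
\qd

\noindent{\it Proof of Theorem \ref{main}}\\
Lemmas \ref{thermal} and \ref{lower} prove (\ref{laplace}), and with it the large deviation principle. Take $\varphi(x)=\alpha x$ on the interval carrying the measures. This gives the existence of $f$, and
\[
f(\alpha)=\max_x\big(\alpha x-I(x)\big)=\lim_{\beta\to\infty}f_\beta(\alpha).
\]
As $I$ is convex and lower semicontinuous, it is the Legendre transform of $f$. To see that it vanishes only at $\bar x$, it suffices to show that $f$ is differentiable at $0$ with $f'(0)=\bar x$.

Let $|\alpha|\le1$, and let $\psi_{n,\alpha}$ be the normalized vector $e^{\alpha K_n/2}\Omega$. It is annihilated by $e^{\alpha K_n/2}He^{-\alpha K_n/2}$. The commutator $[K_n,H]$ is a sum of $O(n)$ local terms. So by (\ref{araki}), this operator differs from $H$ by at most $C|\alpha|n$ in norm. Lemma \ref{compare} gives $H_n\le H+C$, and therefore
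\[
\langle\psi_{n,\alpha},H_n\psi_{n,\alpha}\rangle\le C|\alpha|n+C .
\]
Let $n\to\infty$ and $\alpha\to0$ along any sequence, and average the vector states of $\psi_{n,\alpha}$ over the translations by $1,\dots,n$. Every limit point is translation-invariant and has mean energy at most zero, so it is $\omega$. Hence
\[
\frac d{d\alpha}\frac1n\log\omega(e^{\alpha K_n})=\frac1n\langle\psi_{n,\alpha},K_n\psi_{n,\alpha}\rangle\longrightarrow\bar x
\]
jointly as $n\to\infty$ and $\alpha\to0$. Integration in $\alpha$ gives $f(\alpha)=\alpha\bar x+o(\alpha)$.
\qd

\section{Equivalence of Ensembles}\label{eqe}

Theorem \ref{main} says that the ground state has the same large deviations as the canonical ensemble at vanishing temperature. The microcanonical ensemble agrees with both. For $\varepsilon>0$, let $P_n^\varepsilon$ be the spectral projection of $H_n$ for $(-\infty,\varepsilon n]$. It is nonzero for large $n$, and we put
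\[
\omega_n^\varepsilon:=\frac{\Tr(P_n^\varepsilon\,\cdot\,)}{\Tr P_n^\varepsilon}.
\]

\begin{cor}
Let $\varphi$ be a bounded Lipschitz function. Consider the upper and lower limits, as $n\to\infty$, of
\[
\frac1n\log\omega_n^\varepsilon\big(e^{n\varphi(K_n/n)}\big).
\]
As $\varepsilon\downarrow0$, both converge to $\lim_{n\to\infty}\frac1n\log\omega\big(e^{n\varphi(K_n/n)}\big)$.
\end{cor}
\pf
We keep the notation of Section \ref{ldp}, and put $t_n:=\Tr(P_n^\varepsilon A^2)$. For every $\beta>0$,
\[
e^{-2\beta\varepsilon n}t_n\le\Tr\big(e^{-2\beta H_n}A^2\big)\le e^{2\beta C}t_n+d^ne^{2Mn-2\beta\varepsilon n}.
\]
The first inequality gives $\limsup_n\frac1n\log t_n\le2a_\beta+2\beta\varepsilon$. The second, with $\beta$ large, gives $\liminf_n\frac1n\log t_n\ge2a$. So both limits tend to $2a$ as $\varepsilon\downarrow0$. For $\varphi=0$ we have $a=0$, which shows that the normalization $\Tr P_n^\varepsilon$ does not contribute. Now use (\ref{laplace}).
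\qd

\appendix
\section{Locality of the dynamics}\label{loc}

We use two standard estimates. The first is the Lieb--Robinson bound \cite{lir,nsy}. For each $\mu>0$ there are $C$ and $v$ with the following property. Let $Q\in\al_X$ with $X$ an interval, and let $Q_j(t)$ be the evolution of $Q$ under the Hamiltonian of the $j$-neighborhood of $X$. Then
\begin{equation}\label{LR}
\|\tau_t(Q)-Q_j(t)\|\le C|X|\,\|Q\|\,e^{v|t|-\mu j},\qquad t\in\bR .
\end{equation}
The second is Araki's theorem \cite{ar}. For every interaction $\Phi$, every local $Q$ and every $z_0>0$,
\begin{equation}\label{araki}
\sup_{D}\ \sup_{x\in\bZ}\ \sup_{|z|\le z_0}\big\|e^{zH_\Phi(D)}\gamma_x(Q)e^{-zH_\Phi(D)}\big\|<\infty,
\end{equation}
where $D$ runs over the finite intervals. The infinite volume evolution of $\gamma_x(Q)$ is entire and obeys the same bound.

Let $V$ be a sum of boundedly many self-adjoint terms of bounded norm and diameter. The unitary $\Gamma_t:=e^{itH}e^{-it(H-V)}$ solves $\frac d{dt}\Gamma_t=i\tau_t(V)\Gamma_t$. Replace each term of $\tau_t(V)$ in this equation by its approximation (\ref{LR}) with $\mu=1$. The solution $\Gamma_{t,j}$ is a unitary in the algebra of the $j$-neighborhood of the terms of $V$, and
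\begin{equation}\label{cocycle}
\|\Gamma_t-\Gamma_{t,j}\|\le Ce^{v|t|-j}.
\end{equation}
This applies to the doubled chain as well.

For a finite set $D$, let $V_D$ be the sum of the $\Psi(X)$ such that $X$ meets both $D$ and its complement. Write $\cH=\cH_D\otimes\cH'_D$, with $\al_D=B(\cH_D)\otimes1$. The dynamics generated by $H-H_\Psi(D)-V_D$ fixes $\al_D$ pointwise. Hence
\begin{equation}\label{dec}
H=H_\Psi(D)+V_D+H'_D,
\end{equation}
where $H'_D$ is a self-adjoint operator on $\cH'_D$.

\begin{lem}\label{compare}
The numbers $\inf\spec H_n$ and $\inf\spec H'_\Lambda$ are bounded uniformly in $n$. For each $\beta>0$ there is $C_\beta$ such that
\[
C_\beta^{-1}\|Ae^{-\beta H_n}\|\le\|Ae^{-\beta H}\|\le C_\beta\|Ae^{-\beta H_n}\|,\qquad A\in\al_\Lambda .
\]
\end{lem}
\pf
Both $\|V_\Lambda\|$ and $|\omega(H_n)|$ are bounded, the latter because $\omega$ has mean energy zero. Taking expectations in $\Omega$ shows that the two infima are bounded above. Their sum is $\inf\spec(H-V_\Lambda)\ge-\|V_\Lambda\|$, so they are also bounded below.

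Next, $e^{-\beta(H-V_\Lambda)}=e^{-\beta H}E$, where $E$ is the Dyson series in the imaginary time evolution of $V_\Lambda$. By (\ref{araki}), $\|E^{\pm1}\|$ is bounded in terms of $\beta$ alone. Since
\[
\|Ae^{-\beta(H-V_\Lambda)}\|=\|Ae^{-\beta H_n}\|\,\|e^{-\beta H'_\Lambda}\|,
\]
the inequalities follow.
\qd

\begin{lem}\label{spread}
Let $O$ be a contraction supported in $S\subset\Lambda$.
\begin{description}
\item[(i)] There are $C,v>0$, depending only on $\Psi$, such that for $c(S)\le2$ and $\theta\le1/12$,
\[
\|\tau_t(O)\|_{\theta,\kappa}\le Ce^{4\kappa+\theta|S|+6v\theta|t|},\qquad t\in\bR .
\]
\item[(ii)] For all $\mu,t_1>0$ there is $C$ such that
\[
\|\tau_t(O)\|_{\mu,0}\le e^{\mu|S|+C(c(S)+1)},\qquad|t|\le t_1 .
\]
\end{description}
\end{lem}
\pf
Let $D=\Lambda\setminus S$, and let $\Gamma_t$ be the unitary associated with $V=V_D$. Then $V_D$ has at most $C(c(S)+1)$ terms, and
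\[
\tau_t(O)=\Gamma_tO'\Gamma_t^*,\qquad O':=e^{it(H-V_D)}Oe^{-it(H-V_D)} .
\]
By (\ref{dec}), $O'$ is again a contraction supported in $S$.

(i) The contraction $O_j:=\Gamma_{t,j}O'\Gamma_{t,j}^*$ is supported in the set $S_j$ of points of $\Lambda$ within distance $j+r$ of $S\cup(\bZ\setminus\Lambda)$. We have $c(S_j)\le4$ and $|S_j|\le|S|+6(j+r)$. Put $j_0:=\lceil v|t|\rceil$. By (\ref{cocycle}), $\|O_{j+1}-O_j\|\le Ce^{j_0-j}$. The expansion
\[
\tau_t(O)=O_{j_0}+\sum_{j\ge j_0}(O_{j+1}-O_j)
\]
gives the bound, because $6\theta\le1/2$.

(ii) Use (\ref{LR}) with the exponent $3\mu$. The same telescoping shows that $\|\tau_t(\Psi(X))\|_{\mu,0}\le C$ for $|t|\le t_1$. The Dyson series and submultiplicativity then bound $\|\Gamma_t\|_{\mu,0}$ and $\|\Gamma_t^*\|_{\mu,0}$ by $e^{C(c(S)+1)}$.
\qd

The last lemma uses an estimate on spectral projections of the kind found in \cite{or,akl}.

\begin{lem}\label{conj}
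Let $\varphi$ be Lipschitz and $A=\exp(\frac n2\varphi(K_n/n))$. There are $C,\mu>0$, depending only on $\Phi$ and $\varphi$, such that $\|AOA^{-1}\|\le C\|O\|_{\mu,0}$ for all $O\in B(\cH)$.
\end{lem}
\pf
We may assume that $O$ is a contraction supported in $S$. Let $b$ be the Lipschitz constant of $\varphi$. The operator $K':=H_\Phi(\Lambda\setminus S)$ commutes with $O$, and $K_n-K'$ has at most $C|S|$ terms. By (\ref{araki}) and the Dyson series, $e^{sK_n}e^{-sK'}$ and its inverse have norm at most $e^{\mu|S|/2}$ for $s=\pm(b+1)$, with a suitable $\mu>0$. Hence $\|e^{sK_n}Oe^{-sK_n}\|\le e^{\mu|S|}$.

For the projections $P_j:=1_{[j,j+1)}(K_n)$, this implies
\[
\|P_jOP_l\|\le e^{\mu|S|-(b+1)(|j-l|-1)} .
\]
Therefore
\[
\|P_jAOA^{-1}P_l\|\le e^{b(|j-l|+1)}\|P_jOP_l\|\le e^{2b+1}e^{\mu|S|}e^{-|j-l|}.
\]
For a fixed value of $j-l$, these blocks have mutually orthogonal domains and ranges. Summing over $j-l$ finishes the proof.
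\qd

\end{document}
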